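# A Finitary Factor of an I.I.D. Process with No I.I.D. Finitary Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies whether independent symbols can always be recovered, by a finitary code, from a process that was generated from independent symbols by a finitary code. The main result is that they cannot, at any positive rate. For every dimension and every finite positive entropy, we construct a finitary factor of an i.i.d. process, with finite expected coding volume, none of whose nonconstant finitary factors is i.i.d., finitely dependent, or Markov. This settles a problem of Gabor, whose earlier example excludes only i.i.d. factors of large entropy. A variant of the construction excludes any prescribed countable family of nonconstant finitary factors of i.i.d. processes. The code is built on the multilevel lookup used by Vatedka and Tchamkerten for locally decodable compression.

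## I. Introduction

By Sinai's theorem [1], every ergodic process of positive entropy can be turned into an i.i.d. process by a stationary code. In general, such a code needs the entire input to produce one output symbol. A code is *finitary* if it can stop after reading a finite, possibly random, number of symbols. Keane and Smorodinsky [2] showed that finitary codes suffice to pass between finite-valued i.i.d. processes of equal entropy.

Consider a source $X$ that is produced from coin flips by a finitary code. We would like to get some perfect coin flips back from $X$, again finitarily, and we accept any positive rate and any bias. Gabor [3, Open Problem (i)] asked whether this can be impossible:

> Is there a nonconstant finitary factor of an i.i.d. process that has no nonconstant i.i.d. finitary factor?

We show that there is. For every $d\ge1$ we construct a finite-valued process $X$ on $\mathbb Z^d$ with the following properties:

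- It is a finitary factor of an i.i.d. process, and the expected number of sites read per output symbol is finite.
- None of its nonconstant finitary factors is i.i.d., finitely dependent, or a Markov field.
- It can agree with a given finite-valued i.i.d. process outside a set of arbitrarily small density. Its entropy can take any value in $(0,\infty)$.

A second choice of parameters gives up the bound on the expected number of sites read. In exchange, it excludes any given countable family of nonconstant finitary factors of i.i.d. processes.

### Related works: finitary codes and multilevel lookup

Ornstein showed that factors of Bernoulli shifts are Bernoulli [4]. Rudolph [5] asked for a finitary version of this fact, and Smorodinsky [6] conjectured it after proving it for finitely dependent processes. Gabor [3] refuted the conjecture with a finitary factor of an i.i.d. process that has entropy above $\log2$ but no i.i.d. finitary factor of entropy at least $\log 2$. His example does have i.i.d. finitary factors of small entropy. He also constructed ergodic processes with no i.i.d. finitary factor, but his obstruction there cannot occur in finitary factors of i.i.d. processes.

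In the positive direction, Meyerovitch and Spinka [7] showed that a finite-valued finitary factor of an i.i.d. process can be generated from a finite-valued i.i.d. process with arbitrarily little excess entropy. Large deviations have served as an obstruction to finitary coding since Marton and Shields [8]; see also [9], [10]. Those works concern codes *from* i.i.d. processes. Our obstruction concerns codes *onto* them.

The mechanism of our code comes from Vatedka and Tchamkerten [11]. Their local decoder climbs through larger and larger neighborhoods of a symbol, and stops at the first level whose header allows it to. The expected cost of the climb is finite, and the headers of all high levels together have negligible rate. We use both facts. The relation to [3] and [11] is discussed further in Section IV-D.

Section II gives the definitions and Section III states the results. Sections IV and V prove the two theorems, and Section VI contains open questions. Two standard types of estimate are proved in the appendices.

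### Notation

Logarithms are to base 2, and distances in $\mathbb Z^d$ are in the sup norm. We write $\Lambda_n=\{1,\dots,n\}^d$. A *process* is a stationary random field on $\mathbb Z^d$. Its entropy rate is $h(\cdot)$, and $h(Z\mid D)=h(Z,D)-h(D)$.

For a finite alphabet $B$ and $0\le u\le 1/2$, let
$$\Phi_B(u)=-u\log u-(1-u)\log(1-u)+u\log|B| .$$
By Fano's inequality, $H(U\mid U')\le\Phi_B(u)$ for $B$-valued variables with $\Pr[U\ne U']\le u$. Also, a Hamming ball of radius $uN$ in $B^N$ has at most $2^{N\Phi_B(u)}$ elements.

## II. Finitary codes and entropy deficits

### A. Codes

A *factor* of a process $X$ is a process $Z=\psi(X)$, where $\psi$ is measurable and commutes with translations. A word $x$ on a finite set $S$ *determines* $Z_v$ if the event $\{X_S=x\}$ has positive probability and $Z_v$ is almost surely constant on it.

**Definition 1 (Finitary factor).** The *coding radius* $R$ is the least $r$ such that the word of $X$ on $[-r,r]^d$ determines $Z_0$. The factor is *finitary* if $R<\infty$ almost surely. It has *finite expected coding volume* if $\mathbb E R^d<\infty$.

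Factors are finite-valued unless stated otherwise. We use two classical facts.

- A nonconstant factor of an i.i.d. process on $\mathbb Z^d$ is isomorphic to an i.i.d. process, and so has positive entropy [4], [12].
- For an ergodic finite-valued process $Z$, the normalized information $-n^{-d}\log\Pr[Z_{\Lambda_n}=z]$, evaluated at $z=Z_{\Lambda_n}$, converges in probability to $h(Z)$. This is the Shannon–McMillan theorem [13].

### B. Deficits

A word on $\Lambda_n$ is *$(\ell,\eta)$-typical* for $Z$ if the empirical distribution of its subwords of side $\ell$ is within total variation distance $\eta$ of the law of $Z_{\Lambda_\ell}$.

**Definition 2 (Cost of a deficit).** For $g>0$, let
$$J_Z(g)=\sup_{\ell\ge1,\ \eta>0}\ \liminf_{n\to\infty}\ -\frac1{n^d}\log\max_E\Pr[Z_{\Lambda_n}\in E],$$
where $E$ ranges over sets of $(\ell,\eta)$-typical words with $|E|\le2^{n^d(h(Z)-g)}$.

Thus $J_Z(g)$ measures how unlikely it is that $Z$ looks typical and yet falls in a set that is too small by $g$ bits per site. It is nondecreasing in $g$.

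## III. Main results

A naive way to destroy i.i.d. factors is to overwrite long stretches of an i.i.d. process, very rarely, with repetitions of a typical word. This is the method of [3]. It excludes factors whose entropy exceeds the probability exponent of such an overwrite. However, in a finitary factor of an i.i.d. process this exponent is bounded below by a positive constant, as is also shown in [3]. Factors of smaller entropy escape.

We therefore aim at a small deficit whose cost is smaller still. The following baseline is proved in Appendix A.

**Proposition 1 (Baseline costs).** *Let $Z$ be a finite-valued process and let $g>0$.*

*(a) If $Z$ is i.i.d., finitely dependent, or a Markov field of finite range, then $J_Z(g)\ge g$.*

*(b) If $Z$ is a finitary factor of an i.i.d. process, then $J_Z(g)>0$.*

**Theorem 1 (Finite expected coding volume and sublinear cost).** *Fix $d\ge1$, a law $p$ on a finite alphabet $A$, and $0<\gamma<1/2$. There are a countable-valued i.i.d. process $W$, having a component $V$ with marginal $p$, and an $A$-valued finitary factor $X$ of $W$ such that:*

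1. *$\mathbb ER^d<\infty$ and $\Pr[X_0\ne V_0]\le\gamma$;*
2. *every nonconstant finitary factor $Z$ of $X$ satisfies*
$$\liminf_{g\downarrow0}\frac{J_Z(g)}g=0 .$$

*Moreover, $A$, $p$ and $\gamma$ can be chosen so that $h(X)$ is any prescribed number in $(0,\infty)$.*

Comparing with Proposition 1(a) answers the question of the introduction.

**Corollary 1.** *No nonconstant finitary factor of $X$ is i.i.d., finitely dependent, or a Markov field of finite range.*

Without the bound on the coding volume, deficits can be made as cheap as we like.

**Theorem 2 (Unrestricted coding volume and arbitrarily small cost).** *Let $f:(0,\infty)\to(0,\infty)$ be nondecreasing, let $d\ge1$, and let $0<h<\infty$. There is a finite-valued finitary factor $X$ of an i.i.d. process on $\mathbb Z^d$, with entropy $h$, such that every nonconstant finitary factor $Z$ of $X$ satisfies $J_Z(g)<f(g)$ for arbitrarily small values of $g$.*

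**Corollary 2.** *Let $Z^1,Z^2,\dots$ be nonconstant finitary factors of i.i.d. processes, and let $0<h<\infty$. Some finitary factor of an i.i.d. process, of entropy $h$, has neither any $Z^i$ nor any nonconstant i.i.d. process as a finitary factor.*

### Discussion

Corollary 1 also excludes i.i.d. factors with infinite alphabets, since merging letters would give a two-valued one. On the input side, [7, Theorem 1.1] shows that $X$ is also a finitary factor of a *finite-valued* i.i.d. process. We do not claim the bound on the coding volume for that code.

By the isomorphism theory of [4], [12], every Bernoulli shift of finite positive entropy is measure-theoretically isomorphic to a process as in Theorem 1. By Corollary 2, the finitary factors of i.i.d. processes that have entropy $h$ and no i.i.d. finitary factor form uncountably many finitary isomorphism classes. Otherwise we could apply the corollary to a list of representatives.

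## IV. Proof of Theorem 1

### A. Intuition

We start from $V$ and reserve a sparse random set $C_k$ of large cubes, of density $\varepsilon_k$. Suppose that an adversary may choose the letters on $C_k$ after seeing all the other letters. A factor $Z$ has about $\varepsilon_kh(Z)$ bits per site of freedom inside these cubes. The adversary can therefore create a deficit of that order in $Z$, while keeping the input typical.

We build every possible strategy of the adversary into the code, as a rare event. To keep the code finitary, a site must be able to certify that no strategy of long range acts on it. For this it climbs a ladder of flags, and stops at the first one that is down.

One mark raises a flag for a whole neighborhood. Raising all the flags that the adversary needs therefore has a probability exponent $o(\varepsilon_k)$. For large $k$ this is less than the deficit, however small $h(Z)$ is.

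### B. Coding scheme

A *rule of side $b$* is a map $\sigma:(A\cup\{*\})^{\Lambda_b}\to A^{\Lambda_b}$ that keeps every letter other than $*$ in place. Fix a list $(k(s),b(s),\sigma_s)_{s\ge1}$, where $1\le k(s)\le s$ and $\sigma_s$ is a rule of side $b(s)$, in which every triple occurs infinitely often.

*1) The input.* The variable $W_v$ consists of the following independent components, for all $k,j,s\ge1$:

| Component | Notation | Law |
|---|---|---|
| letter | $V_v$ | $p$ |
| label of type $k$ | $\lambda_{k,v}$ | Bernoulli$(\pi_k)$ |
| coin of type $k$ | $\theta_{k,v}$ | Bernoulli$(\tau_k)$ |
| mark of level $j$ | $\mu_{j,v}$ | Bernoulli$(16^{-dj})$ |
| launch of index $s$ | $\alpha_{s,v}$ | Bernoulli$(q_s)$ |

Each sequence of parameters will be summable or identically 1, so $W_v$ takes countably many values.

A *control cube of type $k$* is a cube $v+\Lambda_{m_k}$ such that $\lambda_k=1$ on the cube and $\lambda_k=0$ at all sites at distance 1 from it. The cube is *armed* if $\theta_{k,v}=1$. Control cubes of one type are disjoint. Their union $C_k$ has density
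$$\varepsilon_k=m_k^d\,\pi_k^{m_k^d}(1-\pi_k)^{(m_k+2)^d-m_k^d}\le\pi_k .$$
The *$k$-masking* of a process replaces its letters on $C_k$ by $*$.

A site $v$ is *$j$-flagged* if $\mu_{j,u}=1$ for some $u\in v+\Lambda_{2^j}$. This has probability at most $8^{-dj}$.

*2) Parameters.* Put $n_0=1$ and $t_0=0$. For $s=1,2,\dots$ in turn:

- Set $m_s=2^sn_{s-1}$ and $\pi_s=2^{-s}m_s^{-d}$.
- Choose an integer $j_s>t_{s-1}$ and a number $\tau_s\in(0,1]$. This is the only step in which the two theorems differ.
- Put $\gamma_s=\min\{\gamma,\varepsilon_s^2,2^{-dj_s},2^{-d-1}\}$. Choose $t_s\ge j_s$ so large that $n_s=b(s)2^{t_s}$ satisfies $m_s<n_s\le4^{t_s}$ and $2n_s^{-d}\le\gamma_s$.
- Set $q_s=n_s^{-2d}$.

Since $n_s\ge2n_{s-1}$, we have
$$\sum_{r\ge s}q_rn_r^d\le\gamma_s. \tag{1}$$

*3) Rewrites.* Let $k=k(s)$. Rewrite $s$ is *active at $v$*, with *region* $Q=v+\Lambda_{n_s}$, if

- $\alpha_{s,v}=1$;
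- every site of $Q$ is $j$-flagged for all $j_k\le j\le t_s$;
- every control cube of type $k$ that meets $Q$ is armed.

Start with $X^{(0)}=V$, and obtain $X^{(s)}$ from $X^{(s-1)}$ as follows. Tile each active region of rewrite $s$ by blocks of side $b(s)$. In each block, apply $\sigma_s$ to the $k$-masking of $X^{(s-1)}$. A site that lies in exactly one active region takes the resulting letter. All other sites keep their letters.

Rewrite $s$ changes only sites of $C_{k(s)}$. By induction, $X^{(s)}_u$ is a function of $W$ within distance $2n_s$ of $u$. It involves only $V$, labels and coins of types at most $s$, marks of levels at most $t_s$, and launches of indices at most $s$.

By (1), each site is changed only finitely often, almost surely. We set $X=\lim_sX^{(s)}$. Again by (1),
$$\Pr\big[X_0\ne X^{(s-1)}_0\big]\le\gamma_s. \tag{2}$$

### C. Local decoding

**Lemma 1.** *The process $X$ is a finitary factor of $W$. Its coding radius is bounded by an almost surely finite variable $\bar R$ that does not depend on $V$, and*
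$$\mathbb E\bar R^d\le 1+2^d+\sum_{k\ge1}\varepsilon_k\tau_k2^{dj_k}. \tag{3}$$

*Proof.* To find $X_0$, proceed as follows for each of the finitely many $k$ with $\lambda_{k,0}=1$.

- Read $W$ within distance $m_k$, to see whether $0$ lies in an armed control cube of type $k$.
- If it does, inspect the levels $j_k,j_k+1,\dots$ until one is found at which $0$ is not flagged.

Each climb stops almost surely. If no flagged level was met, no rewrite changes site $0$, and $X_0=V_0$.

Otherwise, let $j$ be the highest flagged level that was met. No rewrite with $t_s>j$ changes site $0$. Hence $X_0=X^{(s)}_0$ for the last $s\ge0$ with $t_s\le j$. This value is found within distance $2n_s\le2\cdot4^j$, which also covers the flag at level $j+1$.

We may therefore take
$$\bar R^d=\sum_k m_k^d\lambda_{k,0}+\sum_k2^{dj_k}\mathbf 1\{0\text{ is in an armed cube of type }k\}+\sum_j(2\cdot4^j)^d\,\mathbf 1\{0\text{ is }j\text{-flagged}\}.$$
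Almost surely, only finitely many terms are nonzero. The first and third sums have expectations at most $\sum_k2^{-k}$ and $2^d\sum_j2^{-dj}$, which gives (3). ∎

### D. Connections with earlier constructions

The climb in Lemma 1 follows the local decoder of [11]. There, the flags record which blocks are atypical, and their small rate makes them cheap to store. Here, the flags are random, and their small rate makes it cheap in probability to raise all of them.

Listing all finite objects and inserting each one rarely is an idea from [3], where the objects are words. We list rules instead. A rule alters only a sparse set, and it chooses the new letters in response to the old ones.

### E. Bounds on the deficit and on its cost

Fix a nonconstant finitary factor $Z$ of $X$, with alphabet $B$. Then $h(Z)>0$. Let $D^k$ be the $k$-masking of $X$. We first show that $Z$ has its proportional share of entropy inside the control cubes.

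**Lemma 2.** $\displaystyle\liminf_{k\to\infty}\ h(Z\mid D^k)/\varepsilon_k\ge h(Z)$.

*Proof.* Fix $0<u<1/4$. Choose $\ell$ such that the word of $X$ on $[-\ell,\ell]^d$ determines $Z_0$ with probability at least $1-u$. Let $\psi_\ell$ be the sliding block code that outputs the determined letter if there is one, and a fixed letter otherwise.

Put $X'=X^{(k-1)}$ and $Z'=\psi_\ell(X')$. Both are independent of $C_k$. By (2), the words of $X$ and $X'$ on $[-\ell,\ell]^d$ differ with probability at most $\beta=(2\ell+1)^d\varepsilon_k^2$. Hence, for large $k$,
$$\Pr[Z_0\ne Z'_0]\le u+\beta\le2u,\qquad \Pr[0\in C_k,\ Z_0\ne Z_0']\le\varepsilon_k(u+\beta)+\beta\le2u\varepsilon_k. \tag{4}$$
The second bound uses the independence of $X'$ and $C_k$. The first gives $h(Z')\ge h(Z)-\Phi_B(2u)$.

Let $S$ and $S'$ equal $Z$ and $Z'$ on $C_k$, and be blank elsewhere. Let $D'$ be the $k$-masking of $X'$. Both maskings reveal $C_k$, so the chain rule gives
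$$h(S'\mid D')\le h(D^k\mid D')+h(S\mid D^k)+h(S'\mid S,C_k).$$
The first term on the right is at most $\Phi_{A\cup\{*\}}(\varepsilon_k^2)=o(\varepsilon_k)$, by (2). The second is at most $h(Z\mid D^k)$. The third is at most $\varepsilon_k\Phi_B(2u)$, by (4). Thus
$$h(Z\mid D^k)\ge h(S'\mid D')-\varepsilon_k\Phi_B(2u)-o(\varepsilon_k). \tag{5}$$

Let $\rho=4n_{k-1}+\ell$, and note that $\rho/m_k\to0$. The *core* of a control cube consists of its sites at distance more than $\rho$ from its complement.

The word of $Z'$ on a core depends on $W$ within distance $2n_{k-1}+\ell$ of that core. The letters of $X'$ outside $C_k$ depend on $W$ within distance $2n_{k-1}$ of the complement of $C_k$. These sets of sites are pairwise disjoint, and the labels of type $k$ are not used.

Given $C_k$, the words of $Z'$ on the cores are therefore independent of each other and of $D'$, and each has its unconditional law. Each has entropy at least $(m_k-2\rho)^dh(Z')$. There are $\varepsilon_k/m_k^d$ cores per site, so
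$$h(S'\mid D')\ge\varepsilon_k(1-2\rho/m_k)^d\,h(Z').$$
With (5), the lower limit in the lemma is at least $h(Z)-2\Phi_B(2u)$. Let $u\to0$. ∎

Conditional entropy can be converted into a rule that steers $Z$ into a small set. The proof is a random covering argument, given in Appendix B.

**Lemma 3.** *Fix $k$ and $\ell$. Put $\Delta=h(Z\mid D^k)$, and suppose that $0<\eta<\min\{\Delta,1\}$. For every large $b$ there are a rule $\sigma$ of side $b$, a set $\mathcal D$ of masked words, and a set $E_0$ of $(\ell,\eta)$-typical words in $B^{\Lambda_b}$, such that:*

1. *$\Pr[D^k_{\Lambda_b}\in\mathcal D]\ge1-\eta$;*
2. *$|E_0|\le2^{b^d(h(Z)-\Delta+\eta)}$;*
3. *for each $\delta\in\mathcal D$, almost surely on $\{X_{\Lambda_b}=\sigma(\delta)\}$, the word $Z_{\Lambda_b}$ is within Hamming distance $\eta b^d$ of $E_0$.*

It remains to bound the cost of applying this rule throughout a large region. There is one difficulty. Raising flags also enables earlier rewrites, and this could change the law of the words on which the rule acts. We prevent this by requiring that the launches which would have been inactive do not occur.

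**Lemma 4.** *There is a constant $K$, depending only on $d$, such that for all large $k$,*
$$J_Z\big(\varepsilon_kh(Z)/2\big)\le c_k:=K\Big(j_k2^{-dj_k}+\frac{\varepsilon_k}{m_k^d}\log\frac1{\tau_k}\Big).$$

*Proof.* Put $g=\varepsilon_kh(Z)/2$. By Lemma 2, we may assume that $\Delta=h(Z\mid D^k)\ge3g/2$. Fix $\ell$ and $\eta_0>0$. Choose $0<\eta<1/18$ so small that
$$\eta+\Phi_B(9\eta)\le g/2,\qquad(1+d+18\ell^d)\,\eta\le\eta_0. \tag{6}$$
Apply Lemma 3 with some $b\ge\ell/\eta$. Take a large $s>k$ with $(k(s),b(s),\sigma_s)=(k,b,\sigma)$, and put $n=n_s$. Let $\Lambda^+$ be the cube of side $5n$ formed by the sites within distance $2n$ of $\Lambda_n$.

*Step 1: a likely event.* Let $\mathcal G$ be the event that both of the following hold:

- the $k$-masking of $X^{(s-1)}$ belongs to $\mathcal D$ on all but a fraction $8\eta$ of the blocks of side $b$ that tile $\Lambda_n$;
- at most $4(6n)^d\varepsilon_k/m_k^d$ control cubes of type $k$ meet $\Lambda^+$.

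By (2), a given block fails with probability at most $\eta+b^d\gamma_s\le2\eta$. The expected number of cubes in the second condition is at most $(6n)^d\varepsilon_k/m_k^d$. Two applications of Markov's inequality give $\Pr[\mathcal G]\ge1/2$.

*Step 2: raising the flags.* Let $Y$ consist of $V$, all labels, the coins of types other than $k$, the marks of levels below $j_k$, and the launches of indices below $k$. Since $t_{k-1}<j_k$, the process $X^{(k-1)}$ is a function of $Y$.

Let $I$ be the set of pairs $(r,v)$ with $k\le r<s$ and with $v$ within distance $n$ of $\Lambda_n$. Let $\mathsf L\subseteq I$ be the set of pairs with $\alpha_{r,v}=1$. Let $\mathsf A\subseteq\mathsf L$ be the set of pairs for which rewrite $r$ is active at $v$. Since $2n_{s-1}\le n$, the word $X^{(s-1)}_{\Lambda_n}$ is a function of $(Y,\mathsf A)$. Hence $\mathcal G$ is determined by $(Y,\mathsf A)$.

Let $\mathcal U$ be the event that every site of $\Lambda^+$ is $j$-flagged for all $j_k\le j\le t_s$, and that every control cube of type $k$ meeting $\Lambda^+$ is armed.

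Condition on $Y$, and let $e\subseteq I$ satisfy $\Pr[\mathsf A=e\mid Y]>0$. Each pair in $e$ then meets all those conditions for activity that are determined by $Y$. Its region lies in $\Lambda^+$, so the remaining conditions on flags and coins hold on $\mathcal U$. Consequently,
$$\{\mathsf L=e\}\cap\mathcal U\ \subseteq\ \{\mathsf A=e\}. \tag{7}$$

The set $\mathsf L$ is independent of $Y$ and $\mathcal U$, and it contains $\mathsf A$. Using $1-q\ge2^{-2q}$ for $q\le1/2$, and $\sum_{r\ge k}q_r\le2^{-dj_k}$, we get
$$\Pr[\mathsf L=e]\ \ge\ \Pr[\mathsf L\supseteq e]\prod_{(r,v)\in I}(1-q_r)\ \ge\ \Pr[\mathsf A=e\mid Y]\;2^{-2(3n)^d2^{-dj_k}}. \tag{8}$$

To flag all of $\Lambda^+$ at a level $j\le t_s$, it suffices to mark every point of $2^j\mathbb Z^d$ in $\Lambda^++\Lambda_{2^j}$. There are at most $(7n/2^j)^d$ such points, and each is marked with probability $2^{-4dj}$. Also $\sum_{j\ge j_k}j2^{-dj}\le4j_k2^{-dj_k}$. So, whenever $Y$ satisfies the second condition of $\mathcal G$,
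$$-\log\Pr[\mathcal U\mid Y]\le n^d\Big(16d\,7^d\,j_k2^{-dj_k}+4\cdot6^d\frac{\varepsilon_k}{m_k^d}\log\frac1{\tau_k}\Big). \tag{9}$$

Combine (7)–(9), sum over those $e$ for which $(Y,e)$ satisfies $\mathcal G$, and average over $Y$. For a suitable $K$, this gives
$$\Pr[\mathcal G\cap\mathcal U]\ge\Pr[\mathcal G]\,2^{-c_kn^d}\ge\tfrac12\,2^{-c_kn^d}.$$

*Step 3: launching the rule.* Let $\mathcal T$ be the event that $\alpha_{s,0}=1$ and that no other launch of index $r\ge s$ has a region meeting $\Lambda_n$. It is independent of $\mathcal G\cap\mathcal U$. By (1),
$$\Pr[\mathcal T]\ge q_s\Big(1-\sum_{r\ge s}q_r(2n_r)^d\Big)\ge\tfrac12n^{-2d}.$$

On $\mathcal G\cap\mathcal U\cap\mathcal T$, rewrite $s$ is active on $\Lambda_n$, and nothing later changes that region. All but a fraction $8\eta$ of the blocks of $X_{\Lambda_n}$ therefore have the form $\sigma(\delta)$ with $\delta\in\mathcal D$.

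Let $E$ be the set of words within Hamming distance $9\eta n^d$ of a tiling of $\Lambda_n$ by words of $E_0$. By Lemma 3 and stationarity,
$$\Pr[Z_{\Lambda_n}\in E]\ge\tfrac14\,n^{-2d}\,2^{-c_kn^d}. \tag{10}$$
By (6),
$$|E|\le2^{n^d(h(Z)-\Delta+\eta+\Phi_B(9\eta))}\le2^{n^d(h(Z)-g)}.$$

Finally, consider the subwords of side $\ell$ of a word in $E$. A fraction at most $d\ell/b\le d\eta$ of them cross a block boundary. For large $n$, a fraction at most $18\eta\ell^d$ contain an altered letter. By (6), every word in $E$ is $(\ell,\eta_0)$-typical.

There are infinitely many admissible $s$, so (10) bounds the lower limit in Definition 2 by $c_k$. As $\ell$ and $\eta_0$ were arbitrary, $J_Z(g)\le c_k$. ∎

### F. Completion of the proof

Put $L_s=\log(1/\varepsilon_s)\ge1$. Let $j_s$ be the least integer with $2^{dj_s}\ge L_s^2/\varepsilon_s$, and let $\tau_s=2^{-s}L_s^{-2}$. This choice is admissible, because
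$$2^{dj_s}\ge1/\varepsilon_s>m_s^d\ge2^{dt_{s-1}} .$$

*1) Coding volume.* We have $\varepsilon_k\tau_k2^{dj_k}\le2^{d-k}$, so (3) is finite. The bound $\Pr[X_0\ne V_0]\le\gamma$ is (2) with $s=1$.

*2) Cost of a deficit.* Since $j_k=O(L_k)$,
$$j_k2^{-dj_k}=O(\varepsilon_k/L_k)=o(\varepsilon_k).$$
Since $1-\pi_k\ge\pi_k$ and $k\le\log m_k$,
$$L_k\le(m_k+2)^d\log(1/\pi_k)=m_k^{O(1)}.$$
Hence $\log(1/\tau_k)=O(\log m_k)=o(m_k^d)$. It follows that $c_k=o(\varepsilon_k)$, and Lemma 4 gives $J_Z(g)/g\to0$ along $g=\varepsilon_kh(Z)/2$.

*3) Entropy.* Given $h$, choose $A$ with $\log|A|>h$. Choose $\gamma$ with $\Phi_A(\gamma)<\min\{h,\log|A|-h\}$. By Fano's inequality, $h(X)<h$ when $p$ is a point mass, and $h(X)>h$ when $p$ is uniform.

The code does not depend on $p$. If $p$ and $p'$ are at total variation distance $\xi$, couple the two inputs site by site, with all other components equal. For every $r$, the outputs then differ at the origin with probability at most $\Pr[\bar R>r]+(2r+1)^d\xi$. By Fano's inequality, $h(X)$ is continuous in $p$. It therefore takes the value $h$. ∎

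## V. Proof of Theorem 2

Use the scheme of Section IV-B with $\tau_s=1$. Choose $j_s>t_{s-1}$ so large that
$$Kj_s2^{-dj_s}<f(\varepsilon_s/s).$$
This is possible because $\varepsilon_s$ is fixed before $j_s$. Lemmas 1–4 and the entropy argument hold for every admissible choice of $j_s$ and $\tau_s$. In particular, $X$ is a finitary factor of $W$, and we can arrange that $h(X)=h$.

Let $Z$ be a nonconstant finitary factor of $X$, and put $g_k=\varepsilon_kh(Z)/2$. For large $k$ we have $g_k\ge\varepsilon_k/k$, and so
$$J_Z(g_k)\le Kj_k2^{-dj_k}<f(\varepsilon_k/k)\le f(g_k).$$
Since $g_k\to0$, the theorem follows. ∎

*Proof of Corollary 2.* Let $f(g)$ be the minimum of $g$ and the numbers $J_{Z^i}(g)$ with $i\le1/g$. This function is nondecreasing, and it is positive by Proposition 1(b). Each $Z^i$ satisfies $J_{Z^i}(g)\ge f(g)$ for all small $g$. So does each i.i.d. process, by Proposition 1(a). None of them can be a finitary factor of the process in Theorem 2. ∎

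## VI. Concluding remarks

We showed that a finitary code can hide the independence of its input from every further finitary code. It can do so while changing an arbitrarily small fraction of the letters and reading a finite number of sites on average.

Our bound on the coding radius stops at the $d$th moment. We do not know whether a higher moment, or an exponential tail, forces a nonconstant process to have an i.i.d. finitary factor. The other questions listed in [3], due to Austin, concern the Borel complexity of finitary classes and are not addressed here.

Proposition 1(a) gives a necessary condition for a process to have an i.i.d. finitary factor: some nonconstant finitary factor $Z$ must satisfy $J_Z(g)\ge g$ for all $g$. It would be interesting to know whether this condition is sufficient within the class of finitary factors of i.i.d. processes.

## Appendix A. Proof of Proposition 1

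Let $B$ be the alphabet of $Z$.

*(a)* We prove the following statement.

> $(\ast)$ For every $\zeta>0$ there are $\ell$ and $\eta$ such that, for large $n$, each $(\ell,\eta)$-typical word has probability at most $2^{-n^d(h(Z)-\zeta)}$.

This gives $J_Z(g)\ge g-\zeta$ for every $\zeta>0$, as required.

Let $\rho$ be the range of dependence, or the range of the Markov field. For $\ell>2\rho$, let $\Lambda^\circ$ be $\Lambda_\ell$ with a boundary layer of width $\rho$ removed. For a word $y$ on $\Lambda_\ell$ of positive probability, define $w(y)$ as follows.

- In the finitely dependent case, $w(y)=\Pr[Z_{\Lambda^\circ}=y_{\Lambda^\circ}]$.
- In the Markov case, $w(y)$ is the probability of the same event, given that $Z$ agrees with $y$ on $\Lambda_\ell\setminus\Lambda^\circ$.

In both cases $0<w\le1$, and
$$\mathbb E[-\log w(Z_{\Lambda_\ell})]\ge\ell^dh(Z)-(\ell^d-|\Lambda^\circ|)\log|B|=\ell^d\big(h(Z)-o(1)\big).$$

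Let $z$ be a word on $\Lambda_n$ of positive probability. For any family of disjoint subcubes of side $\ell$, the probability of $z$ is at most the product of the values of $w$ on those subcubes. Averaging the logarithms over the $\ell^d$ shifts of the grid $\ell\mathbb Z^d$ gives
$$-\log\Pr[Z_{\Lambda_n}=z]\ge\ell^{-d}\sum_y\big(-\log w(y)\big),$$
where $y$ runs over all subwords of $z$ of side $\ell$, with multiplicity. Taking $\ell$ large and then $\eta$ small proves $(\ast)$.

*(b)* This is the type of estimate found in [8]; we include a proof. Write $\Phi=\Phi_{B\cup\{?\}}$, and choose $0<u<1/4$ with $\Phi(u)+\Phi(2u)\le g/2$.

Let $Z'$ agree with $Z$ at sites whose coding radius is at most $r$, and equal $?$ elsewhere. Take $r$ so large that $\Pr[Z'_0={?}]\le u$. Then $Z'$ is finitely dependent, and $h(Z')\ge h(Z)-\Phi(u)$. Apply $(\ast)$ to $Z'$ with $\zeta=g/4$.

Hoeffding's inequality, applied on finitely many sparse sublattices, gives some $c>0$ with the following property for large $n$. Except with probability $2^{-cn^d}$, the word $Z'_{\Lambda_n}$ is typical in the sense of $(\ast)$ and contains at most $2un^d$ question marks.

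Outside this exceptional event, $Z_{\Lambda_n}\in E$ confines $Z'_{\Lambda_n}$ to at most $|E|2^{n^d\Phi(2u)}$ typical words. For $|E|\le2^{n^d(h(Z)-g)}$, it follows that
$$\Pr[Z_{\Lambda_n}\in E]\le2^{-cn^d}+2^{-gn^d/4}.$$
Hence $J_Z(g)\ge\min\{c,g/4\}>0$. ∎

## Appendix B. Proof of Lemma 3

Write $N=b^d$. Let $(\delta,x,z)$ be a value of $(D^k,X,Z)_{\Lambda_b}$ that has positive probability. Call it *good* if

- $x$ determines $Z_v$ for all but at most $\eta N$ sites $v\in\Lambda_b$;
- $z$ is $(\ell,\eta)$-typical, and $\Pr[Z_{\Lambda_b}=z]\ge2^{-N(h(Z)+\eta/4)}$;
- $\Pr[Z_{\Lambda_b}=z\mid D^k_{\Lambda_b}=\delta]\le2^{-N(\Delta-\eta/4)}$.

Each condition holds with probability tending to 1 as $b\to\infty$. For the first, use finitariness and Markov's inequality. For the others, use the ergodic theorem and the Shannon–McMillan theorem for $Z$, $D^k$ and $(Z,D^k)$. These processes are ergodic because they are factors of $W$.

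Call $\delta$ *rich* if the triple is good with conditional probability at least $1/2$ given $\delta$. Then $D^k_{\Lambda_b}$ is rich with probability tending to 1. A rich $\delta$ occurs in good triples with at least $\frac12 2^{N(\Delta-\eta/4)}$ different words $z$.

At most $2^{N(h(Z)+\eta/4)}$ words $z$ occur in good triples. Put each of them in $E_0$ independently, with probability $2^{-N(\Delta-\eta/2)}$. Then
$$\mathbb E|E_0|\le2^{N(h(Z)-\Delta+3\eta/4)} .$$
Let $\mathcal D$ be the set of $\delta$ that occur in a good triple with $z\in E_0$. A given rich $\delta$ fails to belong to $\mathcal D$ with probability at most $\exp(-\frac12 2^{N\eta/4})$. By Markov's inequality, for large $b$ some choice of $E_0$ satisfies the first two conclusions.

For each $\delta\in\mathcal D$, fix a good triple $(\delta,x,z)$ with $z\in E_0$, and set $\sigma(\delta)=x$. This keeps the letters of $\delta$ other than $*$, since $\delta$ is a masking of $x$. On the remaining masked words, let $\sigma$ replace each $*$ by a fixed letter.

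The chosen triple has positive probability, so $z$ agrees with every letter that $x$ determines. Almost surely on $\{X_{\Lambda_b}=x\}$, the word $Z_{\Lambda_b}$ agrees with those letters too. It therefore differs from $z$ in at most $\eta N$ places. ∎
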